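\documentclass{article}
\usepackage{mathtools,amsthm,amssymb,natbib,fullpage}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\E[\textnormal{Regret}]}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\mutil}{\widetilde{\mu}}
\newcommand{\Dhat}{\widehat{\Delta}}
\newcommand{\Dmin}{\Delta_{\min}}
\newcommand{\astar}{a^{\star}}
\newcommand{\ahat}{\widehat{a}}
\newcommand{\rsum}{\rho_{\mathrm{sum}}}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\qsum}{q_{\mathrm{sum}}}
\newcommand{\qmin}{q_{\min}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
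\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cut}[1]{\left\langle #1\right\rangle}

\title{Tight Gap-Dependent Regret for Batched Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For stochastic bandits with $K$ arms, horizon $T$ and $B$ batches, Esfandiari, Karbasi, Mehrabian and Mirrokni bounded the regret by $O(T^{1/B}\ln T)$ times the sum of the inverse gaps. We reduce this factor to the order of
\[
\ln T+\frac{q^2\ln(1+(\ln K)/q)}{\min\{B,\ln(2+q)\}},\qquad q=\Big(\frac{T}{\ln^2K}\Big)^{1/B}.
\]
We prove a matching lower bound against adaptive randomized policies for all $B\ge2$ and $K\le T^{1/\ln\ln T}$. When regret is measured against $K$ over the smallest gap, we find the optimal factor for all $B\geq 2$ and $K\le T^{1-\gamma}$, for any fixed $\gamma>0$. One consequence is that the number of batches needed for logarithmic regret is $\Theta(\ln T/\ln\ln T)$.
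\end{abstract}

\section{Introduction}
A clinical trial treats patients in a few cohorts, and an online experiment is reviewed at a few checkpoints. In both, the experimenter must commit to many decisions before seeing any of their outcomes. Batched bandits model this constraint, and their basic question is how much reward is lost when feedback arrives only $B$ times in $T$ rounds.

The usual algorithm multiplies its sample sizes by $T^{1/B}$ from one batch to the next, and it discards an arm once that arm is suboptimal with confidence $1-1/T$. The confidence requirement costs a factor $\ln T$, and overshooting the required sample size costs a factor $T^{1/B}$. Their product is the guarantee of \citet{ekmm}. The known lower bounds contain each cost separately, but not their product.

We show that the two costs need not multiply, and that the second can be reduced by randomization. The optimal tradeoff also depends on the number of arms, in a way that changes when $T^{1/B}$ crosses $\ln K$. We give an algorithm for each side of this threshold and a single lower bound that matches both.

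\section{Bandits, Gaps, and Batch Policies}
\subsection{The Model}
There are $K$ arms and $T$ rounds, where $2\le K\le T$. Each pull of arm $a\in[K]$ returns an independent reward from an unknown distribution on $[0,1]$ with mean $\mu_a$. Fix an optimal arm $\astar$ and call $\Delta_a\coloneqq\mu_{\astar}-\mu_a$ the \emph{gap} of $a$. The regret is the sum of the gaps of the $T$ pulled arms. We assume that some gap is positive.

A policy splits the rounds into at most $B\ge2$ batches. It chooses the size and the pulls of each batch using its own random seed and the rewards of earlier batches. The limit of $B$ batches must hold on every run.

\subsection{Two Benchmarks}
Let $\Dmin$ be the smallest positive gap and let $H\coloneqq\sum_{a:\Delta_a>0}1/\Delta_a$, so that $1\le1/\Dmin\le H\le K/\Dmin$. \citet{ekmm} compare the regret with $H$, and \citet{gao} compare it with $K/\Dmin$. The best possible factors are
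\[
\rsum\coloneqq\inf_{\text{policy}}\ \sup_{\text{instance}}\frac{\Reg}{H},
\qquad
\rmin\coloneqq\inf_{\text{policy}}\ \sup_{\text{instance}}\frac{\Reg}{K/\Dmin}\le\rsum .
\]

Throughout, $\ell\coloneqq\ln T$ and $L\coloneqq\ln K$. Implied constants are absolute, except that under a hypothesis $K\le T^{1-\gamma}$ they may depend on $\gamma>0$. We do not try to keep them small. For bounded $T$ both factors are $\Theta(1)$, by Lemma~\ref{lem:seq} and the trivial regret bound $T$. In the other proofs we therefore assume that $T$ exceeds a large constant.

\section{Contributions and Paper Outline}
Our bounds are expressed through
\[
\Psi(q)\coloneqq\ell+\frac{q^2\ln(1+L/q)}{\min\{B,\ln(2+q)\}},\qquad
\qsum\coloneqq\Big(\frac{T}{L^2}\Big)^{1/B},\qquad
\qmin\coloneqq\Big(\frac{T}{KL}\Big)^{1/B}.
\]
The numerator in $\Psi$ is at most $qL$, and it has that order when $q\ge L$. Note also that $\Psi(q)=O(\ell)$ for $q\le\ell^{1/3}$.

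\subsection{The Optimal Regret}
We prove that $\rsum=O(\Psi(\qsum))$ for all $K$, $T$ and $B$ (Theorem~\ref{thm:upper}). In particular, some policy has
\[
\Reg=O\Big(\ln T+T^{1/B}(\ln K)^{1-2/B}\Big)\sum_{a:\Delta_a>0}\frac1{\Delta_a}.
\]
\citet{ekmm} asked whether the factor $(T/\ln T)^{1/B}\ln T$ is achievable for $K>2$, and this bound shows that it is. Together with our lower bounds (Theorem~\ref{thm:lower}), we obtain, for every $B\ge2$,
\begin{align*}
\rsum&=\Theta(\Psi(\qsum))&&\text{if }K\le\max\big\{T^{1/\ln\ell},\ T^{(B-1)/(2B)}\ell^{-7B}\big\},\\
\rmin&=\Theta(\Psi(\qmin))&&\text{if }K\le T^{1-\gamma}.
\end{align*}
For example, for fixed $B$ and $K\le T^{1/5}$ we have $\rsum=\Theta(T^{1/B}(\ln K)^{1-2/B})$. For fixed $K$ and $B\le\ln T$, both factors are
\[
\Theta\left(\ln T+\frac{T^{1/B}}{\min\{B,(\ln T)/B\}}\right).
\]

For the remaining values of $K$ we determine $\rsum$ only up to a power of $\ln T$: to that accuracy it always equals $\min\{T^{1/B},(T/K)^{2/(B+1)}\}$ (Theorem~\ref{thm:allK}). This shows that the formula $\Psi(\qsum)$ does need a restriction on $K$.

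\subsection{The Number of Batches for Logarithmic Regret}
To match the sequential regret $O(H\ln T)$, it was known that $O(\ln T)$ batches are sufficient and $\Omega(\ln T/\ln\ln T)$ are necessary. We show that $\lceil2\ln T/\ln\ln T\rceil$ batches suffice for every $K$. The constant $2$ cannot be lowered in general, and for fixed $K$ the sharp constant is $1$ (Corollary~\ref{cor:batches}).

\paragraph{Paper Outline}
Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:fast} and~\ref{sec:slow} give the two algorithms, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusion} lists what remains open.

\section{Related Work}\label{sec:related}
The elimination algorithm of \citet{auerortner} has regret $O(H\ln T)$ and can be run in $O(\ln T)$ batches. For two arms, \citet{perchet} obtained the factor $O((T/\ln T)^{1/B}\ln T)$. For general $K$, \citet{gao} obtained $O(T^{1/B}\ln K\ln T)$ relative to $K/\Dmin$, and \citet{ekmm} proved $\rsum=O(T^{1/B}\ln T)$. To our knowledge these remain the best bounds under a hard limit on the number of batches.

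For Gaussian rewards, \citet{gao} proved lower bounds of order $T^{1/B}$ for predetermined batch sizes and $B^{-2}T^{1/B}$ for adaptive ones, and asked whether the $B^{-2}$ can be removed. For gap-dependent regret it cannot be removed entirely. With fixed $K$ and $B\le\sqrt{\ln T}$, the truth in our model is $B^{-1}T^{1/B}$, and our upper bound also applies in theirs.

Later work includes batched Thompson sampling \citep{kalkanli,karpov} and batch sizes imposed by an adversary \citep{qiaowu}. Other algorithms are asymptotically optimal on each fixed instance while using few batches in expectation \citep{detc,ren}. Such guarantees do not bound $\rsum$, whose hard instances have gaps that shrink with $T$.

Several of our ingredients have precedents. Randomly shifted geometric sequences are standard in online search \citep{kao}. Estimated gaps are used to set sample sizes by \citet{detc}. Concentrating samples on the top-ranked arms is the idea behind the best-arm algorithm of \citet{agarwal}. Our lower bound follows \citet{gao} in testing a policy at a geometric sequence of scales, and its nested random sets of arms resemble the hard instances of \citet{tao}.

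\section{Batches That Grow Quickly}\label{sec:fast}
\subsection{The Algorithm}
Both of our algorithms explore for $B-1$ batches and then play a single arm $\ahat$. If the horizon is reached earlier, the current batch is cut short. They share two components.

The first is a \emph{random grid}. Given a power of two $p\ge2$, let $w\coloneqq\min\{B,\log_2p\}$, draw $U$ uniformly from $\{0,\dots,w-1\}$, and put
\[
n_j\coloneqq2^{-U}p^j,\qquad\eps_j\coloneqq n_j^{-1/2}\qquad(j\in\mathbb Z).
\]
The map $(U,j)\mapsto n_j$ is injective, so every $f\ge0$ satisfies
\begin{equation}\label{eq:shift}
\E\sum_{j\in\mathbb Z}f(n_j)\le\frac1w\sum_{i\in\mathbb Z}f(2^i).
\end{equation}

The second is \emph{safe elimination}. All arms start active. In each batch, an active arm $a$ gets an estimate $\muhat_a$, the average of $N_a$ rewards from that batch, and the interval $\muhat_a\pm\sqrt{2\ell/N_a}$. It is eliminated if this interval lies entirely below the interval of another active arm.

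Algorithm~\ref{alg:fast} gives fewer pulls to an arm that looks bad, even before the arm can be eliminated. This may happen to the best arm by mistake. The scale $s_j$ records the accuracy actually reached, which allows the algorithm to recover. The absolute constant $C_0$ is fixed in the proof.

\begin{algorithm}[ht]
\caption{Elimination With Gap-Weighted Sampling}\label{alg:fast}
\begin{algorithmic}
\STATE {\bfseries Input:} $K$, $T$, $B$, $p$
\STATE Draw the grid; $s_0\gets\eps_0$; $\Dhat_{a,0}\gets0$ for all $a$
\FOR{$j=0$ {\bfseries to} $B-2$}
\STATE For active $a$: $V_{a,j}\gets s_j+\Dhat_{a,j}$ and $N_{a,j+1}\gets\big\lceil C_0pLs_j/V_{a,j}^3+128\ell/V_{a,j}^2\big\rceil$
\STATE In batch $j+1$, pull each active $a$ exactly $N_{a,j+1}$ times to get $\muhat_{a,j+1}$
\STATE Apply safe elimination
\STATE For active $a$: $\Dhat_{a,j+1}\gets\max_{b\text{ active}}\muhat_{b,j+1}-\muhat_{a,j+1}$
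\STATE $s_{j+1}\gets\max\big\{\eps_{j+1},\ \max_{a\text{ active}}\sqrt{L/N_{a,j+1}}\big\}$
\ENDFOR
\STATE In the last batch, play an active arm $\ahat$ with $\Dhat_{\ahat,B-1}=0$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
We use Hoeffding's inequality: an average of $n$ independent rewards of an arm exceeds its mean by at least $x$ with probability at most $e^{-2nx^2}$, and the same holds for the lower tail.

For both algorithms we analyze an \emph{idealized run}. It ignores the horizon while exploring, and it aborts at the end of the first batch in which some interval misses its mean. An abort has probability at most $2KBT^{-4}\le1/T$ when $B\le T$. Setting $\Delta_{\ahat}=0$ after an abort, we get
\begin{equation}\label{eq:ideal}
\Reg\le1+\E[\text{regret of the idealized exploration}]+T\,\E\Delta_{\ahat}.
\end{equation}
An arm \emph{survives} a batch if the run is not aborted and the arm stays active. Without an abort every optimal arm survives, and any survivor $a$ satisfies
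\begin{equation}\label{eq:survive}
\Delta_a\le2\sqrt{2\ell/N_a}+2\sqrt{2\ell/N_{\astar}},\qquad\text{hence}\qquad\Delta_a^2\min\{N_a,N_{\astar}\}\le32\ell .
\end{equation}

\begin{lemma}\label{lem:fast}
If $B\le\ell$, then Algorithm~\ref{alg:fast} has
\[
\Reg=O\left(\Big(\ell+\frac{pL}{w}\Big)H+\frac{2^BT}{p^{B-1}}\min\Big\{\frac HL,\frac1{\Dmin}\Big\}\right).
\]
\end{lemma}

\begin{proof}
We condition on $U$, except when we apply~\eqref{eq:shift}.

\emph{The scale stays on schedule.} Let $Z_0\coloneqq2$. For $j\geq1$ let
\[
Z_j\coloneqq1+2\max_a|\muhat_{a,j}-\mu_a|\sqrt{N_{a,j}/L},
\]
where the maximum is over the arms pulled in batch $j$, and let $Z_j\coloneqq1$ if that batch is not played. Given the earlier batches, the maximum exceeds $z\ge1$ with probability at most $2Ke^{-2Lz^2}\le2^{1-z^2}$. So the conditional expectation of $Z_j^3$ is at most an absolute constant $C_1\ge8$. Set $C_0\coloneqq16C_1$.

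Every survivor of batch $j$, including $\astar$, has estimation error at most $(Z_j-1)s_j/2$. Thus $|\Dhat_{a,j}-\Delta_a|\le(Z_j-1)s_j$, which also holds for $j=0$ because $s_0\ge1$. Each arm pulled in batch $j+1$ therefore satisfies
\begin{equation}\label{eq:V}
\max\{s_j,\Delta_a/Z_j\}\le V_{a,j}\le\Delta_a+Z_js_j .
\end{equation}
If $a$ survives that batch, then~\eqref{eq:survive} gives $\Delta_a\le(V_{a,j}+V_{\astar,j})/4\le(\Delta_a+2Z_js_j)/4$. Consequently,
\begin{equation}\label{eq:next}
\Delta_a\le Z_js_j,\qquad V_{a,j}\le2Z_js_j,\qquad\frac{L}{N_{a,j+1}}\le\frac{8Z_j^3s_j^2}{C_0p}.
\end{equation}
Define $\sigma_0\coloneqq\eps_0$ and $\sigma_{j+1}^2\coloneqq\eps_{j+1}^2+8Z_j^3\sigma_j^2/(C_0p)$. Then $\sigma_j$ is determined before batch $j$, and $s_j\le\sigma_j$ until an abort. Since $\E\sigma_{j+1}^2\le\eps_{j+1}^2+\E\sigma_j^2/(2p)$, induction gives $\E\sigma_j^2\le2\eps_j^2$.

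\emph{Exploration.} Fix an arm $a$ with gap $\Delta>0$ and let $x_j\coloneqq n_j\Delta^2$. We bound the two terms of $N_{a,j+1}$, counting them as zero if $a$ is not pulled. By~\eqref{eq:V},
\[
\E\big[\Delta^2s_j/V_{a,j}^3\big]\le\min\big\{x_j,\ \E[Z_j^3\sigma_j]/\Delta\big\}=O\big(\min\{x_j,x_j^{-1/2}\}\big).
\]
By~\eqref{eq:shift}, the sum of these bounds over $j$ has average $O(1/w)$ over $U$.

For the second term, \eqref{eq:V} gives $\Delta^2/V_{a,j}^2\le\min\{x_j,Z_j^2\}$. For $j\ge1$, by~\eqref{eq:next} the arm is pulled in batch $j+1$ only if $\Delta\le Z_{j-1}\sigma_{j-1}$. This event is determined before batch $j$ and has probability $O(1/x_{j-1})$. Hence
\[
\E\big[\Delta^2/V_{a,j}^2\big]=O\big(\min\{x_j,1,1/x_{j-1}\}\big),
\]
which also holds for $j=0$ and sums to $O(1)$. Rounding adds at most $B\le\ell$ pulls. So $a$ is pulled $O((\ell+pL/w)/\Delta^2)$ times in expectation.

\emph{The last batch.} Since $\Delta_{\ahat}\le Z_{B-1}\sigma_{B-1}$, we have $\E\Delta_{\ahat}\le\E\Delta_{\ahat}^2/\Dmin=O(\eps_{B-1}^2/\Dmin)$.

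Alternatively, a suboptimal arm $a$ can equal $\ahat$ only if $a$ and $\astar$ both get at least $L/\sigma_{B-1}^2$ pulls in batch $B-1$, which is decided before that batch, and $a$ then gets an estimate at least as large as that of $\astar$. Thus
\[
\P[\ahat=a,\text{ no abort}]\le2\,\E\exp\Big(-\frac{L\Delta_a^2}{2\sigma_{B-1}^2}\Big)\le\frac{8\eps_{B-1}^2}{L\Delta_a^2},
\]
and $\E\Delta_{\ahat}\le8\eps_{B-1}^2H/L$. As $\eps_{B-1}^2\le2^Bp^{1-B}$, the lemma follows from~\eqref{eq:ideal}.
\end{proof}

\section{Batches That Grow Slowly}\label{sec:slow}
\subsection{The Algorithm}
The factor $L$ in Lemma~\ref{lem:fast} pays for estimating all arms accurately at once. To reject a bad arm, however, one accurately estimated good arm is enough. When $p\le L$, we use each batch to choose a few \emph{witnesses} that play this role in the next. Let
\[
A\coloneqq\lceil4L/p\rceil\ge4,\qquad D\coloneqq\lceil\log_2\ell\rceil .
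\]
Algorithm~\ref{alg:slow} maintains a set $\cC_j$ of active arms called \emph{contenders}. At most a $1/A$ fraction of them are \emph{promoted} and get $A$ times as many samples. The witnesses are the promoted arms and a small random sample of the contenders.

A contender that looks worse than a witness is \emph{demoted}. Its sample size then only doubles in each batch, which normally gets it eliminated within $D$ batches. If it does not, the arm returns to the full sampling rate, though it never becomes a contender again.

\begin{algorithm}[ht]
\caption{Elimination With Witnesses}\label{alg:slow}
\begin{algorithmic}
\STATE {\bfseries Input:} $K$, $T$, $B$, $p$
\STATE Draw the grid; $\cC_1\gets[K]$; $\cP_1\gets\emptyset$
\FOR{$j=1$ {\bfseries to} $B-1$}
\STATE $\cW_j\gets\cP_j$ together with $2Ap$ independent uniform draws from $\cC_j$ (none if $\cC_j=\emptyset$)
\STATE In batch $j$, get $\muhat_{a,j}$ for each active $a$ from the following number of pulls:
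\STATE \quad $An_j$ if $a\in\cP_j$; \ $2^{j-i}n_i$ if $a$ was demoted after a batch $i\ge j-D$; \ $n_j$ otherwise
\STATE In the same batch, get a second average $\mutil_{a,j}$ for each $a\in\cC_j$ from $n_j$ further pulls
\STATE Apply safe elimination, using the estimates $\muhat_{a,j}$
\STATE Demote each $a\in\cC_j$ with $\muhat_{a,j}<\max_{b\in\cW_j}\muhat_{b,j}-3\eps_{j-1}$
\STATE $\cC_{j+1}\gets$ the arms of $\cC_j$ that were neither eliminated nor demoted
\STATE $\cP_{j+1}\gets\big\{a\in\cC_{j+1}:\ \mutil_{b,j}\ge\mutil_{a,j}-\eps_j\sqrt{2\ln A}\text{ for at most }|\cC_{j+1}|/A\text{ arms }b\in\cC_{j+1}\big\}$
\ENDFOR
\STATE In the last batch, play any active arm $\ahat$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
\begin{lemma}\label{lem:slow}
If $B\le\ell$ and $\ell^{1/3}\le p\le L$, then Algorithm~\ref{alg:slow} has
\[
\Reg=O\left(\Big(\ell+\frac{p^2\ln A}{w}\Big)H+\frac{T\ell\,p^{D+2-B}}{\Dmin}\right).
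\]
\end{lemma}

\begin{proof}
We use the idealized run, with $\cC_j=\cP_j=\emptyset$ if exploration batch $j$ is not played. Every estimate in batch $j$ uses at least $n_{j-D}$ pulls. By~\eqref{eq:survive}, each survivor of that batch has
\begin{equation}\label{eq:floor}
\Delta_a^2\le32\ell/n_{j-D}.
\end{equation}
Since $n_j\ge p^{j-1}$ and $\Delta_{\ahat}\le\Delta_{\ahat}^2/\Dmin$, this gives the last term of the bound.

The averages $\mutil_{b,j}$ play no part in choosing $\cC_{j+1}$ or in aborting after batch $j$. Hoeffding's inequality therefore applies to them conditionally on $\cC_{j+1}$. We use this twice below.

\emph{Promotions cost a constant factor.} Condition on $\cC_{j+1}$, and let it have size $m\geq1$ and average gap $\bar\Delta$. Applying the promotion rule to the promoted arm with the smallest $\mutil_{a,j}$ shows that $|\cP_{j+1}|\le m/A$. So the promoted arms with gap at most $2\bar\Delta$ have total gap at most $2m\bar\Delta/A$.

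If $\Delta_a>2\bar\Delta$, then at least $m/2$ contenders are better than $a$. For $a$ to be promoted, at least $m/4$ of these arms $b$ must have $\mutil_{b,j}<\mutil_{a,j}-\eps_j\sqrt{2\ln A}$. Each does so with probability at most $2/A$, so by Markov's inequality $a$ is promoted with probability at most $8/A$. Altogether,
\[
\E\sum_{a\in\cP_{j+1}}A\Delta_a\le10\sum_{a\in\cC_{j+1}}\Delta_a .
\]
Hence, up to a constant factor in the regret, we may count every contender as receiving $n_j$ pulls in batch $j$. We do so from now on, for a fixed arm $a$ with gap $\Delta>0$.

\emph{A likely event.} Let $\cE$ be the event that the following hold in every exploration batch $j$ that is played and has a contender:
\begin{itemize}
\item[(i)] $|\muhat_{b,j}-\mu_b|\le\eps_{j-1}$ for all $b\in\cW_j\cup(\cC_j\cap\{a,\astar\})$;
\item[(ii)] if at least $|\cC_j|/(2A)$ contenders have gap at most $\Delta/2$, then some witness does.
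\end{itemize}
In one batch, (i) fails with probability at most $2Ke^{-2Ap}+2(2Ap+2)e^{-2p}$, and (ii) fails with probability at most $e^{-p}$. As $4L\le Ap\le5L$, we get $\P[\cE^c\mid U]=O(\ell^2e^{-p})$. By~\eqref{eq:floor}, arm $a$ always receives $O(\ell p^{D+1}/\Delta^2)$ pulls. Since $p^{D}=e^{O(\ln^2\ell)}$ and $p\ge\ell^{1/3}$, the event $\cE^c$ contributes $O(1/\Delta^2)$ expected pulls.

\emph{Pulls after demotion.} On $\cE$, property (i) shows that $\astar$ is never demoted. It also shows that $a$ is demoted after batch $i$ only if $\Delta>\eps_{i-1}$, in which case $2^Dn_i\Delta^2>\ell p\ge32\ell$. By~\eqref{eq:survive}, arm $a$ does not survive a batch in which its doubling sample size exceeds $32\ell/\Delta^2$, and this size is reached by batch $i+D$. So it receives $O(n_i+\ell/\Delta^2)$ pulls after demotion. The term $n_i$ can be charged to its last batch as a contender.

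\emph{Pulls as a contender.} Condition on $U$, and suppose $x_j\coloneqq n_j\Delta^2\ge100\ln A$. Then $j\ge1$, $5\eps_j<\Delta/2$, and $\eps_j\sqrt{2\ln A}\le\Delta/6$.

Suppose also that $\cE$ holds and $a\in\cC_{j+2}$. By (i), no witness in batch $j+1$ has gap at most $\Delta/2$, since it would have demoted $a$. So $\astar\in\cC_{j+1}\setminus\cP_{j+1}$, and by (ii) fewer than $|\cC_{j+1}|/(2A)$ contenders have gap at most $\Delta/2$. By the promotion rule, more than $|\cC_{j+1}|/(2A)$ contenders $b$ then have
\[
\Delta_b>\Delta/2\qquad\text{and}\qquad\mutil_{b,j}\ge\mutil_{\astar,j}-\Delta/6 .
\]
Given $\cC_{j+1}$, each $b$ has these properties with probability at most $2e^{-x_j/18}$. Markov's inequality gives $\P[a\in\cC_{j+2},\cE\mid U]\le\phi(x_j)$ for all $j\ge-1$, where
\[
\phi(x)\coloneqq\begin{cases}1,&x<100\ln A,\\4Ae^{-x/18},&x\ge100\ln A.\end{cases}
\]
Since $n_{j+2}=p^2x_j/\Delta^2$, by~\eqref{eq:shift} the expected number of pulls of $a$ as a contender on $\cE$ is at most
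\[
\frac{p^2}{w\Delta^2}\sum_{i\in\mathbb Z}2^i\Delta^2\phi(2^i\Delta^2)=O\Big(\frac{p^2\ln A}{w\Delta^2}\Big).
\]
Multiplying the pull counts by $\Delta$ and summing over $a$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $2\le K\le T$ and $B\ge2$ we have $\rsum=O(\Psi(\qsum))$. If $K\le T^{1-\gamma}$, then also $\rmin=O(\Psi(\qmin))$.
\end{theorem}

\begin{proof}
Let $X\coloneqq L^2$ for the first claim and $X\coloneqq KL$ for the second, and put $q\coloneqq\max\{(T/X)^{1/B},\ell^{1/3}\}$. It suffices to achieve the factor $O(\Psi(q))$, and we have $T\le Xq^B$. If $B>\ell$, then $q=\ell^{1/3}$, and replacing $B$ by $\lfloor\ell\rfloor$ preserves both $T\le Xq^B$ and $\Psi(q)=O(\ell)$. So assume $B\le\ell$. Let $p$ be the power of two in $[4q,8q)$, so that $w=\Theta(\min\{B,\ln(2+q)\})$.

If $p>L$, use Lemma~\ref{lem:fast}. Here $pL/w=O(\Psi(q))$ and $2^BTp^{1-B}\le2^{-B}pX\le pX/w$. The last term of that lemma is thus at most $(pL/w)H$ for the first claim and $(pL/w)K/\Dmin$ for the second.

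If $p\le L$, use Lemma~\ref{lem:slow}. Here $p^2(\ln A)/w=O(\Psi(q))$. From $q\le\ell$ and $q^B\ge T/X$ we get $B=\Omega(\ell/\ln\ell)$, so $4^B\ge\ell^3p^{D+2}$. The last term of that lemma is thus at most $X/(\ell^2\Dmin)$, which is at most $H$ for the first claim and $K/\Dmin$ for the second.
\end{proof}

\begin{remark}
The proofs use only Hoeffding's tail bound and $\Delta_a\le1$. For fixed $K$, after rescaling, they cover the model of \citet{gao}, which has unit-variance Gaussian rewards and gaps at most $\sqrt K$.
\end{remark}

\section{Lower Bounds for Adaptive Batches}\label{sec:lower}
All instances in this section have Bernoulli rewards. We begin with a standard bound that holds for any number of batches.

\begin{lemma}\label{lem:seq}
For all $2\le K\le T$ we have $\rmin=\Omega(1+\ln(T/K))$.
\end{lemma}

\begin{proof}
Suppose a policy achieves the factor $\rho$. Give arm $1$ mean $1/2$ and the others mean $1/4$. The regret is at most $4\rho K$, so some arm $a\ne1$ is pulled at most $32\rho$ times in expectation. Raising $\mu_a$ to $3/4$ gives a second instance with regret at most $4\rho K$, and the laws of the two runs have Kullback--Leibler divergence at most $32\rho$.

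The Bretagnolle--Huber inequality states that $\P[E]+\P'[E^c]\ge\frac12e^{-\mathrm{KL}(\P\|\P')}$ \citep[Theorem~14.2]{book}. Applied to the event that $a$ is pulled more than $T/2$ times, it gives $8\rho K\ge(T/16)e^{-32\rho}$, which implies the claim.
\end{proof}

The next lemma bounds the chance of ruling out that one of many arms is slightly better than the rest. Its bounds are linear in a truncated number of pulls, which will let us add them over many batches without losing a factor of $B$. Write $\cut z\coloneqq\min\{1,z\}$.

\begin{lemma}\label{lem:hide}
Let $0<\delta\le1/4$, and let $\P$ be an instance with a set $\cD$ of $m\ge1$ arms whose means lie in $[1/2-\delta,1/2]$. For $a\in\cD$, obtain $\P^a$ by raising $\mu_a$ to $1/2+\delta$. Consider any adaptive procedure that makes a bounded number of pulls. Let $N_a$ count its pulls of $a$, and let $\Lambda_a=d\P^a/d\P$ be the likelihood ratio of its observations. Then:
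\begin{itemize}
\item[(a)] for $x\ge1$, $\ \P^a[\Lambda_a>e^x\text{ at some time}]=O\big(\E^a\cut{N_a\delta^2/x}\big)$;
\item[(b)] $\P^a[\Lambda_a>e]=O\big(\E\cut{N_a\delta^2}\big)$;
\item[(c)] $\P\big[\sum_{a\in\cD}\Lambda_a<m/2\big]=O\big(\frac1m\sum_{a\in\cD}\E^a\cut{N_a\delta^2/\ln(em)}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
One pull of $a$ changes $\ln\Lambda_a$ by $O(\delta)$. The Kullback--Leibler and $\chi^2$ divergences between its two laws are at most $22\delta^2$ in either direction.

(a) Let $h\coloneqq\lfloor x/(44\delta^2)\rfloor$. By Markov's inequality, $\P^a[N_a>h]$ obeys the bound. Over the first $h$ pulls of $a$, the drift of $\ln\Lambda_a$ under $\P^a$ is at most $x/2$. By Doob's inequality, its martingale part reaches $x/2$ during these pulls with probability $O(\delta^2\E^a\min\{N_a,h\}/x^2)$, which also obeys the bound.

(b) Let $h\coloneqq\lfloor1/\delta^2\rfloor$. Halt the procedure if it requests pull number $h+1$ of $a$, and let $\Lambda'$ be the likelihood ratio of this shortened procedure. Then
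\[
\P^a[\Lambda_a>e]\le\E\big[\Lambda';\ \Lambda'>e\text{ or }N_a>h\big]\le e\,\P[N_a>h]+O\big(\E(\sqrt{\Lambda'}-1)^2\big).
\]
The last expectation is a squared Hellinger distance. It is at most the Kullback--Leibler divergence, and hence at most $22\delta^2\E\min\{N_a,h\}$.

(c) Let $M\coloneqq e\sqrt m$ and $h\coloneqq\lceil(\ln M)/\delta^2\rceil$. Freeze the likelihood ratio of $a$ once it exceeds $M$ or $a$ has been pulled $h$ times, and call the result $\Lambda_a'$. Under $\P$ these are martingales with mean one. They are uncorrelated, since each pull changes at most one of them. A pull of an unfrozen $a$ has conditional variance at most $22\delta^2\Lambda_a^2\le22\delta^2M\Lambda_a$. Changing measure,
\[
\operatorname{Var}\Lambda'_a\le22\delta^2M\,\E^a\min\{N_a,h\}=O(m\psi_a),\qquad\psi_a\coloneqq\E^a\cut{N_a\delta^2/\ln M},
\]
where we used $M\ln M=O(m)$. By Chebyshev's inequality, $\sum_a\Lambda'_a<3m/4$ has probability $O(\sum_a\psi_a/m)$.

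Next, $\E[\Lambda'_a;\ a\text{ frozen}]=\P^a[a\text{ frozen}]=O(\psi_a)$ by (a). So the frozen arms contribute more than $m/4$ to $\sum_a\Lambda'_a$ with probability $O(\sum_a\psi_a/m)$. Outside these two events, the unfrozen arms alone give $\sum_a\Lambda_a\ge m/2$.
\end{proof}

The main argument lays out $R$ scales that a policy must pass through. With only $B$ batches it has to skip $R-B+1$ of them, and we show that skipping costs regret.

\begin{lemma}\label{lem:main}
Let $R$ be an integer with $B\le R\le\ell$, let $q\ge\ell^{1/4}$, and let $2\le m\le K$. Suppose that either $m=K$, or $m\ge100R$ and $K/m\le(\sqrt q/\ell^6)^{R-1}$. If
\begin{equation}\label{eq:fits}
\frac{m}{\ln m}\,L^2(eq)^R<T,
\end{equation}
then
\[
\rsum=\Omega\Big(\frac{R-B+1}{R}\,q^2\ln(1+L/q)\Big).
\]
If $m=K$, the same bound holds for $\rmin$.
\end{lemma}

\begin{proof}
Put $\lambda\coloneqq q\ln(1+L/q)\in[1/2,L]$, $Q\coloneqq q\lambda$, and $\beta\coloneqq1+\frac12\ln(1+L/q)$. Using $\ln(1+z)\le z/\sqrt{1+z}$ and $q\geq\ell^{1/4}$, we have
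\begin{equation}\label{eq:beta}
e^\beta\lambda\le eL,\qquad\lambda\le2\beta q,\qquad\lambda\le q^2,\qquad e^\beta=O(\sqrt\ell).
\end{equation}
Let $\eta\le1/16$ be a small positive absolute constant, chosen at the end. The implied constants until then do not depend on it. In this proof, set $n_0\coloneqq\lambda$ and, for $0\le k<R$,
\begin{gather*}
m_k\coloneqq K(m/K)^{k/(R-1)},\qquad n_{k+1}\coloneqq\frac{qL}{\ln m_k}\,n_k\ge qn_k,\qquad t_{k+1}\coloneqq m_kn_{k+1},\\
\delta_k^2\coloneqq\frac{\eta Q}{n_{k+1}}=\frac{\eta\lambda\ln m_k}{Ln_k},\qquad g_k\coloneqq\frac{1}{\ell^{5}\sqrt{n_k}} .
\end{gather*}
Then $n_1=Q$, $g_k\le\delta_k\le1/4$, and $t_1\le\dots\le t_R$. Since $\ln m_k\ge(1-\frac k{R-1})L$, condition~\eqref{eq:fits} gives
\[
t_R=m\lambda q^R\prod_{k=0}^{R-1}\frac L{\ln m_k}\le m\lambda q^R\,\frac L{\ln m}\,\frac{(R-1)^{R-1}}{(R-1)!}<T .
\]
Give each arm an independent \emph{depth} $d_a\in\{0,\dots,R-1\}$ with $\P[d_a\ge k]=m_k/K$, and let its mean be $1/2-g_{d_a}$. Fix a policy that achieves the factor $\rho$.

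\emph{Step 1: slowing the policy down.} We run the policy in stages $k=1,\dots,R$. At stage $k$, let $S_k$ be the number of pulls made so far plus the size of the policy's next batch. We execute that batch if $S_k\le t_k$. Otherwise the stage is idle and the batch keeps waiting. Since $t_R<T$, the policy's final batch is never executed, so at least $R-B+1$ stages are idle. With $u_k\coloneqq\E\cut{S_k/t_k}$, this gives
\begin{equation}\label{eq:idle}
u\coloneqq\sum_{k=1}^Ru_k\ge R-B+1\ge1 .
\end{equation}
Let $\cF_k$ consist of the policy's seed and its observations in the first $k$ stages, and let $N_a^k$ count the pulls of $a$ in those stages. Then $S_k$ and $N_a^k$ are determined by $\cF_{k-1}$, and $\sum_aN_a^k\le\min\{S_k,t_k\}$. For $k\le0$ set $N_a^k=u_k=0$.

\emph{Step 2: deep arms are not singled out.} Let $I$ be an independent uniformly random arm, and write $\P_k\coloneqq\P[\,\cdot\mid d_I\ge k]$. We claim that for $1\le i\le k<R$ and $z>0$,
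\begin{equation}\label{eq:deep}
\E_k\cut{zN_I^i}\le zn_iu_i+O(\ell^{-2}).
\end{equation}
First, $\E_{i-1}N_I^i\le\E\sum_aN_a^i/m_{i-1}\le n_iu_i$. Let $v_i$ be the largest total variation distance between the laws of $(I,\cF_i)$ under $\P_i$ and $\P_k$, over $k\ge i$. The left side of~\eqref{eq:deep} is at most $zn_iu_i+v_{i-1}$, and $v_0=0$.

The laws $\P_i$ and $\P_k$ differ only through the mean of arm $I$, which lies in $[1/2-g_i,1/2]$ under both. Couple them with the same $I$, the same seed, and the same rewards for the other arms. By Pinsker's inequality, the first $\lfloor\ell^3n_i\rfloor$ rewards of $I$ can be made to agree except with probability $O(g_i\sqrt{\ell^3n_i})=O(\ell^{-3})$. Therefore
\[
v_i\le\P_i[N_I^i>\ell^3n_i]+O(\ell^{-3})\le v_{i-1}+\P_{i-1}[N_I^i>\ell^3n_i]+O(\ell^{-3})\le v_{i-1}+O(\ell^{-3}).
\]
As $R\le\ell$, this proves~\eqref{eq:deep}.

\emph{Step 3: a better arm is rarely ruled out.} Fix $0\le k<R$ and let $\cD\coloneqq\{a:d_a\ge k\}$. We have $|\cD|\ge m_k/2$ except with probability $1/(25R)$. This is trivial if $m=K$ and follows from Chebyshev's inequality otherwise.

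Condition on depths with $|\cD|\geq m_k/2$. Then $|\cD|\ge2$, so we can split $\cD$ into two parts, each of size at least $|\cD|/3$. For $a\in\cD$, let $\P^a$ raise $\mu_a$ to $1/2+\delta_k$, and let $\Lambda_a^i$ be the likelihood ratio after stage $i$. Let $G_k$ be the event that $|\cD|\ge m_k/2$ and $\Lambda_a^k$ has average at least $1/2$ on each part. By Lemma~\ref{lem:hide}(c), the conditional probability that $G_k$ fails is
\[
O\Big(\frac1{m_k}\sum_{a\in\cD}\E^a\cut{N_a^k\delta_k^2/\ln m_k}\Big).
\]
Any $f\in[0,1]$ determined by $\cF_i$ satisfies $\E^af\le e^x\E f+\P^a[\Lambda_a^i>e^x]$. Apply this with $(i,x)=(k-1,\beta)$ and Lemma~\ref{lem:hide}(a), and then with $(i,x)=(k-2,1)$ and Lemma~\ref{lem:hide}(b). Still conditionally on the depths, we obtain
\[
\E^a\cut{\frac{N_a^k\delta_k^2}{\ln m_k}}
=O\left(e^\beta\,\E\cut{\frac{N_a^k\delta_k^2}{\ln m_k}}+\E\cut{\frac{N_a^{k-1}\delta_k^2}{\beta}}+\E\cut{N_a^{k-2}\delta_k^2}\right).
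\]
Averaging over the depths turns $m_k^{-1}\sum_{a\in\cD}\E$ into $\E_k$, with $a=I$. By~\eqref{eq:beta}, each of $e^\beta n_k\delta_k^2/\ln m_k$, $n_{k-1}\delta_k^2/\beta$ and $n_{k-2}\delta_k^2$ is at most $e\eta$ whenever it is defined. So~\eqref{eq:deep} yields
\begin{equation}\label{eq:G}
\P[G_k^c]\le\frac1{25R}+O\big(\eta(u_k+u_{k-1}+u_{k-2})+\ell^{-3/2}\big).
\end{equation}

\emph{Step 4: on $G_k$, a long batch is expensive.} Condition on the depths as in Step 3. Under $\P^a$, each arm $b\ne a$ has gap $\delta_k+g_{d_b}$. The expected regret is therefore at most $\rho H_k$, where $H_k\coloneqq\sum_b1/(\delta_k+g_{d_b})$. For the claim about $\rmin$, take $H_k\coloneqq K/\delta_k$ instead.

Let $Y_a$ count the pulls of arms other than $a$ among the policy's first $S_{k+1}$ pulls. It is determined by $\cF_k$, so
\[
\rho H_k\ge\delta_k\E^aY_a=\delta_k\E[\Lambda_a^kY_a].
\]
Each pull misses at least one of the two parts of $\cD$. On $G_k$ it follows that $\sum_{a\in\cD}\Lambda_a^kY_a\ge S_{k+1}|\cD|/6$. Summing over $a\in\cD$ and then averaging over the depths gives
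\[
\E[S_{k+1};G_k]\le\frac{6\rho\,\E H_k}{\delta_k},\qquad\text{where}\qquad\E H_k\le\frac{m_k}{\delta_k}+\sum_{i<k}\frac{m_i-m_{i+1}}{g_i}.
\]
The last sum vanishes if $m=K$. Otherwise $m_i\sqrt{n_i}\le\ell^{-6}m_{i+1}\sqrt{n_{i+1}}$ by hypothesis, so the sum is at most $2m_k\sqrt{n_k}/\ell\le m_k/\delta_k$. In both cases $\E[S_{k+1};G_k]\le12\rho m_k/\delta_k^2=12\rho t_{k+1}/(\eta Q)$, and thus
\[
u_{k+1}\le\frac{12\rho}{\eta Q}+\P[G_k^c].
\]
Summing over $k$ and using~\eqref{eq:G},
\[
u\le\frac{12R\rho}{\eta Q}+\frac1{25}+O(\eta u+\ell^{-1/2}).
\]
For small $\eta$ and large $T$, the last two terms total at most $u/2$, because $u\ge1$. Hence $\rho\ge\eta Qu/(24R)$, and~\eqref{eq:idle} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $B\ge2$.
\begin{itemize}
\item[(a)] If $K\le T^{1/\ln\ell}$ or $K\le T^{(B-1)/(2B)}\ell^{-7B}$, then $\rsum=\Theta(\Psi(\qsum))$.
\item[(b)] If $K\le T^{1-\gamma}$, then $\rmin=\Theta(\Psi(\qmin))$.
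\end{itemize}
\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{thm:upper}. Let $q_0$ be $\qsum$ in (a) and $\qmin$ in (b). Lemma~\ref{lem:seq} gives the lower bound $\Omega(\ell)$, so we may assume $q_0\ge\ell^{1/3}$. Then $B=O(\ell/\ln\ell)$. Set
\[
R\coloneqq B-1+\lceil B/\ln q_0\rceil,\qquad q\coloneqq e^{-40}q_0 .
\]
We have $B\le R\le2B\le\ell$, $q\ge\ell^{1/4}$, and $q_0^R\le e^Bq_0^B$. Hence
\[
\frac{R-B+1}R\ge\frac1{2\min\{B,\ln q_0\}},\qquad(eq)^R\le e^{-38B}q_0^B .
\]
It remains to choose an $m$ to which Lemma~\ref{lem:main} applies. In (b), $m=K$ satisfies~\eqref{eq:fits}.

In (a), every $m\in[2,e^{30B}]$ satisfies~\eqref{eq:fits}, so we take $m=K$ if $K\le e^{30B}$. Otherwise the first hypothesis of (a) implies the second: it gives $30B<\ell/\ln\ell$, so $T^{(B-1)/(2B)}\ell^{-7B}\ge T^{1/4-7/30}\ge K$. Since $\sqrt q/\ell^6\ge T^{1/(2B)}\ell^{-7}$, the second hypothesis gives $(\sqrt q/\ell^6)^{B-1}\ge K>1$. Thus $m=200B$ works.
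\end{proof}

\begin{corollary}\label{cor:batches}
For every $K\le T$, regret $O(H\ln T)$ is achievable with $\lceil2\ell/\ln\ell\rceil$ batches. Moreover, let $T\to\infty$ with $K\le T^{1/\ln\ell}$ and $L=\ell^{\alpha+o(1)}$, and put
\[
B^\star\coloneqq\frac{1}{\max\{1/2,\,1-\alpha\}}\cdot\frac{\ln T}{\ln\ln T}.
\]
For fixed $\eps\in(0,1)$, the ratio $\rsum/\ln T$ is bounded if $B\ge(1+\eps)B^\star$ and tends to infinity if $B\le(1-\eps)B^\star$.
\end{corollary}

\begin{proof}
If $B\ge2\ell/\ln\ell$, then $\qsum=O(\sqrt\ell)$. Either $\qsum\le\ell^{1/3}$, or the denominator in $\Psi$ is $\Omega(\ln\ell)$. In both cases $\Psi(\qsum)=O(\ell)$.

For the second claim, by monotonicity we may take $B=(1\pm\eps+o(1))B^\star$. Then $\qsum=\ell^{y+o(1)}$ with $y=\max\{1/2,1-\alpha\}/(1\pm\eps)$, and $\Psi(\qsum)=\ell+\ell^{\min\{2y,\,y+\alpha\}+o(1)}$. The minimum is below $1$ for the plus sign and above $1$ for the minus sign. Now apply Theorem~\ref{thm:lower}(a).
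\end{proof}

Finally, Lemma~\ref{lem:main} locates $\rsum$ up to logarithmic factors with no restriction on $K$.

\begin{theorem}\label{thm:allK}
Let $\theta\coloneqq\min\{T^{1/B},(T/K)^{2/(B+1)}\}$. For all $2\le K\le T$ and $2\le B\le T$, we have $\rsum=O(\theta\ell)$ and $\rsum=\Omega(\theta\ell^{-40})$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:upper} gives $\rsum=O(T^{1/B}\ell)$. For the other upper bound let $r\coloneqq2(T/K)^{2/(B+1)}$. Pull each active arm $\lceil32\ell r^j\rceil$ times in batch $j<B$, apply safe elimination, and finish with a uniformly random active arm. By~\eqref{eq:survive}, survivors of batch $j$ have gap at most $r^{-j/2}$, so exploration costs $O(r\ell H)$. All optimal arms survive and at most $H$ arms are suboptimal, so the final arm is suboptimal with probability at most $H/K$. The last batch thus costs at most $Tr^{-(B-1)/2}H/K\le rH$.

For the lower bound we may assume $\theta>\ell^{40}$, by Lemma~\ref{lem:seq}. Then $B\le\ell$. Take $R\coloneqq B$, $q\coloneqq\theta\ell^{-20}$, and $m\coloneqq\min\{K,\ 100B+K(\sqrt q/\ell^6)^{1-B}\}$. We have
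\[
mq^B\le100Bq^B+Kq^{(B+1)/2}\ell^{6(B-1)}\le T\ell^{-4B},
\]
so~\eqref{eq:fits} holds. Lemma~\ref{lem:main} gives $\rsum=\Omega(q/B)=\Omega(\theta\ell^{-21})$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We found the gap-dependent price of batching up to a constant factor for every number of batches: against $\sum_a1/\Delta_a$ when $K\le T^{1/\ln\ln T}$, and against $K/\Dmin$ when $K\le T^{1-\gamma}$.

Two ranges remain open. When $K$ exceeds both thresholds in Theorem~\ref{thm:lower}(a), our bounds on $\rsum$ can differ by a power of $\ln T$. There, the many arms that are eliminated early enlarge $H$, and an optimal policy may need to spend this extra allowance on the arms that remain. When $K=T^{1-o(1)}$, we do not know the order of $\rmin$ either. The bounds of \citet{agarwal} for best-arm identification suggest that iterated logarithms of $K$ appear in that range.

\end{document}
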